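\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\gD}{\langle\Delta\rangle}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\diam}{diam}

\title{\large\textbf{CONJUGACY GROWTH OF BRAID GROUPS\\ IN THE ARTIN GENERATORS}}
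\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that for every $n\ge3$ the conjugacy growth series of the braid group $B_n$ with respect to the Artin generators is transcendental. This confirms a conjecture of Ciobanu, Evetts and Ho for braid groups with their standard generating sets. The proof uses no description of the geodesics of $B_n$. We find a pseudo-Anosov axis that every nearby geodesic has to follow exactly, and use it to cut almost every conjugacy class of $B_n$ modulo its centre into blocks whose lengths add. The centre can give the series a pole, and transcendence is then obtained from the lower order terms.

\medskip
\noindent 2020 Mathematics Subject Classification: 20F36, 20E45, 20F69, 05A16.

\noindent\emph{Keywords}: Conjugacy growth, braid groups, contracting elements, transcendental series.
\end{abstract}

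\section{Introduction}
The \emph{conjugacy growth function} $c(r)$ of a group with a finite generating set is the number of conjugacy classes whose shortest elements have length $r$. Its generating function $C(z)$ is the \emph{conjugacy growth series}. This series is rational for virtually abelian groups \cite{Ev}. It is transcendental for free groups \cite{Ri}, non-elementary hyperbolic groups \cite{AC}, non-elementary groups with a contracting element in their Cayley graph \cite{GY}, soluble Baumslag--Solitar groups with their standard generators \cite{CEH}, and higher Heisenberg groups \cite{Va}. The guiding problem in the subject is the following.

\begin{conj}[\cite{CEH}]\label{conj}
A finitely presented group has transcendental conjugacy growth series unless it is virtually abelian.
\end{conj}

Ciobanu and Crowe \cite{CC} proved transcendence for the dihedral Artin groups, using a generating set adapted to the quotient by the centre. As far as we know, the case $B_3$ of their theorem is the only earlier result of this kind for a braid group. In this paper we treat all braid groups, with their standard generators.

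\begin{thm}\label{main}
For every $n\ge3$, the conjugacy growth series of $B_n$ with respect to the Artin generators is transcendental.
\end{thm}

The Chomsky--Sch\"utzenberger theorem gives an immediate consequence.

\begin{cor}
Let $n\ge3$. No unambiguous context-free language over the Artin generators consists of exactly one shortest word from each conjugacy class of $B_n$.
\end{cor}

The usual route to transcendence is to show that $c(r)$ is comparable to $\lambda^r/r$. Ding and Yang \cite{DY} recently proved that in any finitely generated acylindrically hyperbolic group, the number of classes meeting a ball of radius $r$ is comparable to the size of the ball divided by $r$. This applies to the quotient $H$ of $B_n$ by its centre, but not to $B_n$. A class of $H$ can have many shortest lifts, and their number can cancel the factor $1/r$. This phenomenon was found in \cite{CC}, where it is handled by classifying all conjugacy geodesics. We know of no such classification in $B_n$ for $n\ge4$; when $n$ is allowed to vary, recognising geodesics is co-NP-complete \cite{PR}.

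We use the following structure theorem instead. Here $\lambda$ is the growth rate of $H$, $\rho=1/\lambda$, and $\ell$ is the length of a class modulo the half twist, defined in Section~\ref{sec:braid}.

\begin{thm}\label{structure}
There is a set $\B\subset H$ with the following properties.
\begin{enumerate}
\item[(i)] The map $(b_1,\dots,b_m)\mapsto b_1\cdots b_m$ sends distinct cyclic words over $\B$ to distinct conjugacy classes of $H$, and $\ell(b_1\cdots b_m)=\ell(b_1)+\dots+\ell(b_m)$.
\item[(ii)] The classes not obtained in this way have growth rate less than $\lambda$.
\item[(iii)] The series $R(z)=\sum_{b\in\B}z^{\ell(b)}$ has radius of convergence greater than $\rho$, and $R(\rho)=1$.
\end{enumerate}
\end{thm}

The decomposition is modelled on Kesten's irreducible bridges and pattern theorem for self-avoiding walks \cite{Ke}, and on the cone points of Ornstein--Zernike theory \cite{CI}. Its geometric inputs are due to Calvez and Wiest \cite{CW}, to Bestvina, Bromberg, Fujiwara and Sisto \cite{BBF,BBFS}, and to Ding and Yang \cite{DY}.

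Counting lifts to $B_n$ then leads to two cases. In the first, $C(z)$ diverges at $\rho$ more slowly than any power, so it is transcendental. In the second, $C(z)$ has a pole followed by a logarithmic term. We cannot compute the coefficient of the logarithm, and it may vanish at $\rho$. So we must rule out that the logarithm is cancelled by the contribution of those classes which lack some rare pattern. We do this by showing that such a contribution cannot obey a pure power law. The mechanism is the one behind the oscillations in the asymptotics of longest runs \cite{Kn,FS}. We do not treat other generating sets of $B_n$.

Section~\ref{sec:prel} contains the background. In Section~\ref{sec:axis} we construct an axis that geodesics must follow, and in Section~\ref{sec:blocks} we use it to prove Theorem~\ref{structure}. Theorem~\ref{main} is proved in Section~\ref{sec:growth}.

\section{Preliminaries}\label{sec:prel}
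We fix $n\ge3$. The letter $\kappa$ denotes a large constant that depends only on $n$ and may change from line to line.

\subsection{Conjugacy growth}
We write $|g|$ for word length, $|[g]|$ for the least length of a conjugate of $g$, and $C(z)=\sum_{[g]}z^{|[g]|}$. We use only one property of algebraic series \cite[Section VII.7]{FS}. If such a series converges on $[0,\rho)$, then as $z\uparrow\rho$ it is the sum of a convergent Puiseux series in $\rho-z$ with finitely many negative exponents. A function with such an expansion is either bounded or grows like a negative power of $\rho-z$.

\subsection{Braid groups}\label{sec:braid}
Let $S=\{\sigma_1^{\pm1},\dots,\sigma_{n-1}^{\pm1}\}$ be the Artin generators of $B_n$, let $P_n$ be the pure braid group, and let $\Delta$ be the half twist. Its length and its exponent sum both equal $\binom n2$, and $\Delta\sigma_a\Delta^{-1}=\sigma_{n-a}$. The centre is $\langle\Delta^2\rangle$, and $H=B_n/\langle\Delta^2\rangle$. The classes of $B_n$ lying over the image of $g$ are the $[g\Delta^i]$ with $i$ even. They have distinct exponent sums.

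Let $\Gamma$ be the graph whose vertices are the cosets $g\gD$, with $g\gD$ joined to $gs\gD$ for $s\in S$. This is well defined because $\Delta$ normalises $S$. Once a representative $g$ is chosen, the paths starting at $g\gD$ correspond to the words over $S$. We write $d$ for the metric and $o=\gD$. The group $H$ acts transitively on the vertices, with stabilisers of order two. For $h\in H$ put
\[
\ell(h)=\min_x d(x,hx).
\]
This differs by at most $|\Delta|$ from the length of the class of $h$ in $H$. Every braid $g$ over $h$ has $|[g]|\ge\ell(h)$.

Number the strands of a braid by their initial positions. Let $\cro_{ab}(g)$ be the signed number of crossings of strands $a$ and $b$, so that $\cro_{ab}(g\Delta)=\cro_{ab}(g)+1$. For pure braids, $\lk_{ab}=\frac12\cro_{ab}$ is the linking number. Each oriented edge of $\Gamma$ is a crossing of a well-defined pair of strands with a well-defined sign. A pair $\{a,b\}$ is \emph{distant} if $|a-b|\ge2$.

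\begin{exmp}\label{ex:tie}
In $B_4$ the braid $g=\sigma_2\sigma_1^2\sigma_3^2\sigma_2$ satisfies $g\Delta^{-2}=\sigma_1^{-1}\sigma_3^{-1}\sigma_2^{-2}\sigma_1^{-1}\sigma_3^{-1}$. The bound $|g\Delta^i|\ge\sum_{a<b}|\cro_{ab}(g)+i|\ge6$ shows that both are shortest lifts of the same element of $H$.
\end{exmp}

We quote two facts about a pseudo-Anosov braid.

\begin{thm}\label{pA}
Let $g\in B_n$ be pseudo-Anosov.
\begin{enumerate}
\item[(i)] \cite{GMW} The centraliser of $g$ is isomorphic to $\Z^2$.
\item[(ii)] \cite{CW} In the Cayley graph of $H$ with respect to the simple braids, the axis of $g$ is strongly contracting: balls disjoint from it have nearest-point projections of uniformly bounded diameter.
\end{enumerate}
\end{thm}

The Cayley graph in (ii) is quasi-isometric to $\Gamma$, so the axis is Morse in $\Gamma$. We do not assume that it is strongly contracting in $\Gamma$.

\section{A rigid axis}\label{sec:axis}
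Put $\e_a=(-1)^{\min(a,n-a)}$ if $n\ge4$, and $(\e_1,\e_2)=(1,-1)$ if $n=3$. In all cases both signs occur. Define
\[
t_a=\sigma_a^{2\e_a},\qquad \alpha=t_1t_2\cdots t_{n-1}t_{n-2}\cdots t_2,
\]
so that $\alpha=t_1t_2$ when $n=3$. Cyclically consecutive letters $t_a$ of $\alpha$ have consecutive indices. Let $A\colon\Z\to\Gamma$ be the $\alpha$-invariant path that starts at $A(0)=o$ and spells $\alpha^\infty$ over $S$.

\begin{lemma}\label{conjrigid}
Let $r\in P_n$ and $k\ge1$. Suppose that $r^{-1}\alpha^kr$ is represented by a positive word $w$ in the $t_a$. Then there are integers $i,j$ and a prefix $v$ of $\alpha^\infty$, as a word in the $t_a$, such that $\alpha^i\Delta^{2j}r$ and $v$ have the same linking numbers and $w$ is the cyclic permutation $v^{-1}\alpha^kv$ of the word $\alpha^k$.
\end{lemma}

\begin{proof}
Forgetting all but three strands gives a homomorphism from $P_n$ to $P_3/\langle\Delta^2\rangle$, which is free of rank two.

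First keep strands $a,a+1,b$, where $b\notin\{a-1,a,a+1,a+2\}$. The words $\alpha^k$ and $w$ map to the same non-trivial power of the image of $t_a$, which is a basis element. So $r$ also maps to a power of it, and $\lk_{ab}(r)=\lk_{a+1,b}(r)$. These relations connect all distant pairs. After multiplying $r$ by a power of $\Delta^2$, we may assume that $\lk_{ab}(r)=0$ for all distant pairs.

Next keep strands $a-1,a,a+1$. The images of $t_{a-1},t_a$ form a basis and the other letters map to $1$. Let $\alpha_a$ be the image of $\alpha$. The images of $\alpha^k$ and $w$ are positive words, so the image of $r$ lies on the axis of $\alpha_a$ in the Cayley tree. After multiplying $r$ on the left by a large power of $\alpha$, its image is a prefix of $\alpha_a^\infty$ for every $a$. This prefix has $x_{a-1}$ letters $t_{a-1}$ and $x_a$ letters $t_a$, where $x_a=\e_a\lk_{a,a+1}(r)$.

For each $a$, mark the first $x_a$ occurrences of $t_a$ in $\alpha^\infty$. Consecutive letters have consecutive indices, so the predecessor of a marked letter is marked. Hence the marked letters form a prefix $v$. It has the same linking numbers as $r$, and the same image in each of the free groups just considered. So $w$ and the word $v^{-1}\alpha^kv$ have the same subword in $t_{a-1},t_a$ for every $a$. These subwords fix the order of any two consecutive letters of $v^{-1}\alpha^kv$, so the two words are equal.
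\end{proof}

\begin{lemma}\label{alphapA}
The braid $\alpha$ is pseudo-Anosov, and in Lemma~\ref{conjrigid} we have $\alpha^i\Delta^{2j}r=v$.
\end{lemma}

\begin{proof}
The linking numbers of $\alpha$ include $0$ and values of both signs, so $\alpha$ is not periodic. Suppose that some $\alpha^k$ commutes with the Dehn twist $r$ about an essential curve. Apply Lemma~\ref{conjrigid} with $w=\alpha^k$. Since $t_1$ occurs only once in $\alpha$, the prefix $v$ is a power of $\alpha$. So the linking numbers of $r$ are those of an element of $\langle\alpha,\Delta^2\rangle$, and they take either one value or at least three. But they take exactly the values $0$ and $1$. Hence $\alpha$ is not reducible, and so it is pseudo-Anosov.

In Lemma~\ref{conjrigid}, the element $\alpha^i\Delta^{2j}rv^{-1}$ commutes with $\alpha^k$ and has zero linking numbers. By Theorem~\ref{pA}(i) it has a positive power in $\langle\alpha,\Delta^2\rangle$. That power is trivial, and so the element is trivial.
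\end{proof}

Call an oriented edge of $\Gamma$ \emph{good} if it is a crossing of strands $a,a+1$ with sign $\e_a$, for some $a$. All edges of $A$ are good.

\begin{lemma}\label{goodpath}
A path of good edges from a vertex $x$ to $\alpha^kx$, with $k\ge1$, is a subpath of $A$.
\end{lemma}

\begin{proof}
Let $x=r\gD$, and let the path spell $w$. Then $rw=\alpha^kr\Delta^j$, and comparing $\cro_{13}$ gives $j=0$. So every pair $\{a,a+1\}$ crosses in $w$, while no distant pair does. When $a$ and $a+1$ cross, any strand distant from both lies on the same side of both. As before, these relations connect all distant pairs. After replacing $r$ by $r\Delta$ if necessary, strand $a$ therefore stays to the left of strand $b$ whenever $b\ge a+2$.

It follows that at each time the permutation is a product of disjoint transpositions $(a\ a+1)$. So a crossing of $a,a+1$ is a letter $\sigma_a^{\e_a}$, and no letter with index $a\pm1$ occurs while these two strands are interchanged.

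Write $r=r_0u$, where $r_0$ is pure and $u$ is a product of distinct commuting letters $\sigma_a^{\e_a}$. In the word $uw$, commute each odd-numbered occurrence of $\sigma_a^{\e_a}$ to the right, until it meets the next occurrence or the end of the word. The result is $w_0u$, with $w_0$ a positive word in the $t_a$, and $w_0=r_0^{-1}\alpha^kr_0$. By Lemmas~\ref{conjrigid} and~\ref{alphapA}, the vertex $r_0\gD$ is on $A$, and $w_0$ read from $r_0$ runs along $A$.

Every letter of $u$ occurs in $w_0$, so only the first letter of $w_0$ can be commuted to the front of $w_0u$. Hence $u$ is empty or is that letter. Then $w_0u$ is a prefix of $w_0^2$ and admits no commutations. So $uw=w_0u$ as words.
\end{proof}

\begin{prop}\label{rigid}
The path $A$ is the unique geodesic between any two of its vertices. For every $D$ there is $D'$ such that a geodesic whose endpoints are within $D$ of $A(s)$ and $A(t)$ contains $A[s+D',t-D']$.
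\end{prop}

\begin{proof}
Put $\omega_{a,a+1}=\e_a$, and give all distant pairs the same weight $\omega_{ab}$, chosen so that $\sum_{a<b}\omega_{ab}=0$. This weight has absolute value at most $\frac12$. The function $f=\sum\omega_{ab}\cro_{ab}$ is well defined on $\Gamma$. It increases by $1$ along good edges and by at most $\frac12$ along other edges. So $A$ is a geodesic, and any geodesic from $A(s)$ to $A(t)$ with $s<t$ has only good edges. Prolong such a geodesic along $A$ to some $\alpha^kA(s)$. Lemma~\ref{goodpath} then gives uniqueness.

A geodesic as in the second statement has length at most $t-s+2D$, and $f$ increases along it by at least $t-s-2D$. So at most $8D$ of its edges are not good. By the Morse property it stays in a bounded neighbourhood of $A$, and this neighbourhood contains finitely many $\langle\alpha\rangle$-orbits. Within a bounded distance of either end, the geodesic therefore contains a path of good edges from some $x$ to $\alpha^kx$. Here $k\ge1$ because $f$ increases. By Lemma~\ref{goodpath} the geodesic meets $A$ near both ends, and by uniqueness it follows $A$ in between.
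\end{proof}

\section{Conjugacy representatives modulo the centre}\label{sec:blocks}
\subsection{Standard chains}
A \emph{flag} is a parametrised path $hA$ with $h\in H$, and a \emph{line} is the image of a flag. The group $H$ acts freely on flags, since $\Delta$ moves $A(1)$. By Proposition~\ref{rigid}, lines at finite Hausdorff distance are equal.

Transport the nearest-point projections of Theorem~\ref{pA}(ii) to $\Gamma$. This gives equivariant set-valued projections $\pi_Y$ onto the lines $Y$. Write $d_Y(U,V)=\diam(\pi_YU\cup\pi_YV)$. By the standard properties of contracting elements \cite{ACT,Ya}, these projections satisfy the axioms of \cite{BBF}, and there is an integer $\theta\ge1$ such that:
\begin{enumerate}
\item[(P1)] $d_Y(x,y)\le\theta$ whenever $d(x,y)\le\max(1,d(x,Y)/\theta)$, and $\pi_Y(x)$ lies within $\theta d(x,Y)+\theta$ of $x$;
\item[(P2)] if $Y\ne Y'$, then $\diam\pi_Y(Y')\le\theta$, and $\min(d_Y(x,Y'),d_{Y'}(x,Y))\le\theta$ for every vertex $x$.
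\end{enumerate}
In \cite{BBFS} the $d_Y$ are changed equivariantly by a bounded amount to functions $d'_Y$. For $K$ large, the lines $Y$ with $d'_Y(Y',Y'')>K$ are then ordered into a sequence from $Y'$ to $Y''$, which we call a \emph{standard chain}. We fix a large $K$ and use the following results of that paper.
\begin{enumerate}
\item[(S1)] Subchains of standard chains are standard. A sequence $(Y_i)$ is standard if and only if all pairs $(Y_i,Y_{i+1})$ are standard and $d'_{Y_i}(Y_{i-1},Y_{i+1})>K$ for all interior $i$.
\item[(S2)] The graph $\mathcal P$ whose edges are the standard pairs is a quasi-tree, on which $H$ acts acylindrically and non-elementarily. Standard chains are uniform quasi-geodesics in $\mathcal P$. In a triangle of standard chains, all but at most two terms of each side lie on the other two sides.
\end{enumerate}
Let $h$ be loxodromic on $\mathcal P$. By (S2), the chain from $h^{-i}Y$ to $h^iY$ overlaps its translate by $h$ in a long middle part when $i$ is large. So by (S1), $h$ shifts a bi-infinite standard chain forward by some period $p$. This chain is unique by (S2), and we call it the \emph{chain of $h$}. The period is at least the translation length of $h$ on $\mathcal P$.

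In a standard chain, the \emph{passage} of $Y_i$ is the shortest segment of $Y_i$ from $\pi_{Y_i}(Y_{i-1})$ to $\pi_{Y_i}(Y_{i+1})$. We let $\gap_i$ be the distance between $\pi_{Y_i}(Y_{i+1})$ and $\pi_{Y_{i+1}}(Y_i)$. Joining consecutive passages by geodesics of the Cayley graph in Theorem~\ref{pA}(ii) gives an admissible path in the sense of \cite{Ya}, which is a uniform quasi-geodesic. So there is $\kappa_0$ such that, in the chain of $h$,
\begin{equation}\label{period}
\text{the passage lengths and gaps in one period have sum at most }\kappa_0\,\ell(h).
\end{equation}
We also need the following. It combines the theorems of \cite{DY} on stable length, short displacement and conjugacy classes, applied to the action on $\mathcal P$.

\begin{thm}[\cite{DY}]\label{DYthm}
The conjugacy classes of $H$ have growth rate $\lambda$. There is $\e_0>0$ such that the classes whose translation length on $\mathcal P$ is at most $\e_0\ell(h)$ have growth rate less than $\lambda$.
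\end{thm}

\subsection{Cut points}
Fix a bi-infinite standard chain. In each passage, skip $3\theta$ vertices and then lay down consecutive disjoint segments of $10\theta$ vertices, until fewer than $13\theta$ vertices remain. These segments are the \emph{windows}. We number them $W_j$, $j\in\Z$, in their order along the chain. As $K$ is large, every passage contains a window.

A vertex $x$ is \emph{before} a window $W\subset Y$ if $\pi_Y(x)$ has a vertex that precedes $W$, and \emph{after} $W$ if $\pi_Y(x)$ has a vertex that follows $W$. It cannot be both. If $x$ is not after $W_j$, then it is before $W_{j+1}$. This is clear for windows on one line, and follows from (P2) otherwise. In the same way, if $x$ is not before $W_j$, then it is after $W_{j-1}$.

\begin{lemma}\label{cross}
Let $\gamma$ be a path of length $T$ from a vertex before $W_a$ to a vertex after $W_b$. For $a\le j\le b$, let the \emph{arrival} $x_j$ be the successor of the last vertex of $\gamma$ that is before $W_j$. The arrivals occur in order, at distinct times. For $D\ge2\theta$, at most $2\theta^2T/D$ of them satisfy $d(x_j,W_j)>D$.
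\end{lemma}

\begin{proof}
Let $\gamma_j$ be the longest subpath starting at $x_j$ that has no vertex after $W_j\subset Y$. Its vertices project into $W_j$ and are before $W_{j+1}$. So the $\gamma_j$ are disjoint and occur in order. By (P1), the ends of $\gamma_j$ project near the two ends of $W_j$, and hence $\gamma_j$ has length greater than $d(x_j,Y)/\theta$. If $d(x_j,W_j)>D$, then $d(x_j,Y)\ge D/(2\theta)$, again by (P1).
\end{proof}

In particular, a path of length $T$ crosses at most $T$ windows. So a vertex within $D$ of $W_j$ is before $W_{j+D+3}$ and after $W_{j-D-3}$.

Put $M=8\kappa_0/\e_0$. We choose integers $D_0\ll N_0\ll N$, each large in terms of $\theta,K,M$ and the preceding ones.

\begin{defn}
The line $Y_i$ is \emph{calm} if for all $k\ge1$ we have
\[
\gap_i+\dots+\gap_{i+k-1}\le Mk\qquad\text{and}\qquad\gap_{i-1}+\dots+\gap_{i-k}\le Mk.
\]
It is a \emph{cut} if it is calm and is the image of a flag $hA$ such that
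\[
\pi_{Y_i}(Y_{i-1})\subset hA(-\infty,-N]\qquad\text{and}\qquad\pi_{Y_i}(Y_{i+1})\subset hA[N,\infty).
\]
The earliest such flag is the \emph{flag of the cut}, and its vertex $hA(0)$ is the \emph{cut point}.
\end{defn}

\begin{lemma}\label{attract}
Let $hA$ be the flag of a cut, and let $W_0$ be the window that contains the cut point. Let $D\ge D_0$ and $s,t>\max(N_0,10D)$. Every geodesic from a vertex within $D$ of $W_{-s}$ to a vertex within $D$ of $W_t$ contains $hA[-2n,2n]$.
\end{lemma}

\begin{proof}
By calmness, $W_j$ lies within $M_1(|j|+1)$ of the cut point, where $M_1$ depends only on $\theta$ and $M$. We shorten the geodesic repeatedly. At each stage its ends are near windows $W_{-s}$ and $W_t$, at distances at most $s/10$ and $t/10$.

Suppose that $t\ge s$ and $t>N_0$. The geodesic has length at most $5M_1t$, and it crosses all the windows with index in $[t/4,t/2]$. Since $D_0$ is large, Lemma~\ref{cross} shows that one of the corresponding arrivals is within $D_0$ of its window. Make this arrival the new endpoint. If $s>t$ and $s>N_0$, do the same at the other end.

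The process stops with both ends replaced. They are then within $D_0$ of windows $W_{-s}$ and $W_t$ with $N_0/4\le s,t\le N_0$. These windows lie on $hA[-N,N]$, on opposite sides of the cut point and far from it in terms of $D_0$. Now apply Proposition~\ref{rigid}.
\end{proof}

\subsection{Blocks}
\begin{defn}
An element $b\in H$ is a \emph{block} if $A$ and $bA$ are the flags of two consecutive cuts of some bi-infinite standard chain. The set of blocks is $\B$.
\end{defn}

This is a condition on the standard chain $Y_0,\dots,Y_p$ from $A$ to $bA$ alone. It says the following.
\begin{itemize}
\item The set $\pi_{Y_0}(Y_1)$ lies in $A[N,\infty)$.
\item The set $\pi_{Y_p}(Y_{p-1})$ lies in $bA(-\infty,-N]$, and $bA$ is the earliest flag with its image and orientation for which this holds.
\item For $k\le p$, the first $k$ gaps and the last $k$ gaps each have sum at most $Mk$.
\item No interior line is a cut when calmness is tested only between $Y_0$ and $Y_p$.
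\end{itemize}
Indeed, finite chains with these properties can be concatenated in any order. The result is standard by (S1). Every junction is calm, and so an interior line is calm in the whole chain exactly when it is calm in its own piece. Thus the cuts are exactly the junctions.

Since $H$ acts freely on flags, it follows that \emph{cyclic words over $\B$ correspond bijectively to the classes of $H$ whose chain has a cut}. For a word $u=b_1\cdots b_t$, the cut points are the vertices $b_1\cdots b_io$. By Lemma~\ref{attract}, every geodesic from $o$ to $uo$ passes through all of them. Applying this to the powers of $u$ gives
\[
\ell(u)=d(o,uo)=\ell(b_1)+\dots+\ell(b_t).
\]
This proves Theorem~\ref{structure}(i). The \emph{excess} of a path from $o$ to $uo$ is its length minus $\ell(u)$.

\begin{lemma}\label{miss}
For every $\eta>0$ there is $\kappa_\eta$ such that a path from $o$ to $uo$ of excess $e$ misses at most $\kappa_\eta(e+1)+\eta\,\ell(u)$ cut points.
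\end{lemma}

\begin{proof}
The path contains at most $e$ edge-disjoint non-geodesic subpaths. So its vertices are covered by $e+1$ geodesic subpaths. Fix $D\ge D_0$. By Lemma~\ref{cross}, all but $2\theta^2(\ell(u)+e)/D$ of the arrivals are within $D$ of their windows. Consider the arrivals of this kind on one geodesic subpath, and let $a$ and $b$ be their least and greatest indices. By Lemma~\ref{attract}, the subpath contains each cut point whose window has index between $a$ and $b$ and more than $\max(N_0,10D)$ away from both. It remains to take $D$ large.
\end{proof}

\begin{prop}\label{gap}
The classes of $H$ that are not loxodromic on $\mathcal P$, or whose chain has at most one cut per period, have growth rate less than $\lambda$.
\end{prop}

\begin{proof}
By Theorem~\ref{DYthm}, we need only consider elements $h$ with $\ell(h)=r$ whose chain has period $p>\e_0r$. By \eqref{period} we have $p\le\kappa r$, and the mean of passage length plus gap is at most $M/8$. By the one-sided maximal inequality in each direction, at most $p/4$ lines in a period are not calm. At most $p/8$ have a passage longer than $M$.

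Take an $h$-invariant path with period of length $r$, and apply Lemma~\ref{cross} to many periods. For a suitable constant $D$, and for all but $p/4$ lines in a period, the arrival at the first window of the line is within $D$ of that window. So at least $\e_0r/4$ of the lines $Y_0,\dots,Y_{p-1}$ are calm, have a passage of length at most $M$, and have such an arrival. None of these lines is a cut.

Choose a set $I$ of $\lfloor\eta r\rfloor$ of their indices. Fix an integer $q$ that is large in terms of $N$. For $i\in I$ write $Y_i=h_iA$ and $s_i=h_i\alpha^qh_i^{-1}$. Put $h'=(\prod_{i\in I}s_i)h$, with the factors in increasing order. By (S1), the chain of $h'$ is obtained by applying each $s_i$ to the lines after $Y_i$. No gap changes. The only passages that change are those indexed by $I$, and these lines become cuts. Inserting a detour at each chosen arrival gives $\ell(h')\le r+\kappa\eta r$, with $\kappa$ independent of $\eta$.

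The chain of $h'$ has at most one other cut per period. Once we know which one it is, we can undo the construction, because an element of $H$ that translates a line is determined by its length and direction of translation. Hence the map $([h],I)\mapsto[h']$ is $O(r^2)$-to-one. The number of classes $[h]$ is therefore at most
\[
\lambda^{r+\kappa\eta r+o(r)}\Big/\binom{\lceil\e_0r/4\rceil}{\lfloor\eta r\rfloor}\ \le\ \lambda^{r+o(r)}\left(\frac{4\eta\lambda^{\kappa}}{\e_0}\right)^{\eta r}.
\]
Now take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Part (i) was proved above, and (ii) follows from Proposition~\ref{gap}. Blocks correspond to the classes with exactly one cut per period, so $R$ has radius of convergence greater than $\rho$. By Theorem~\ref{DYthm} and (ii), the generating function of the cyclic words over $\B$ has radius $\rho$. This forces $R(\rho)=1$.
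\end{proof}

\section{Conjugacy growth}\label{sec:growth}
\subsection{Lifts of a class}
Fix a lift $\tilde b\in B_n$ of each block, and put $\tilde u=\tilde b_1\cdots\tilde b_t$ for $u=b_1\cdots b_t$. A path from $o$ to $uo$ spells a word equal to $\tilde u\Delta^i$ for some $i$, which we call its \emph{label}. Labels add under concatenation. The least excess of a path with label $i$ is
\[
\varphi_u(i)=|\tilde u\Delta^i|-\ell(u),
\]
and $\varphi_{uv}(i+j)\le\varphi_u(i)+\varphi_v(j)$. Let $\tp(u)$ and $\bt(u)$ be the largest and smallest labels of geodesics, and let $\wdt(u)=\tp(u)-\bt(u)$. All three are additive over blocks. Comparing exponent sums gives
\begin{equation}\label{exponent}
|i-\tp(u)|,\ |i-\bt(u)|\ \le\ \ell(u)+\varphi_u(i).
\end{equation}
We measure labels outwards from the two ends of the geodesic range:
\[
\psi^+_u(j)=\varphi_u(\tp(u)+j),\qquad\psi^-_u(j)=\varphi_u(\bt(u)-j),\qquad\psi^\pm(j)=\min_u\psi_u^\pm(j).
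\]
We write $\bar\varphi_w$ and $\bar\psi^\pm_w$ for the minima over the cyclic permutations of $w$. Note that $\psi^\pm_w\le\psi^\pm_u$ whenever $u$ is a factor of $w$.

Since $R(\rho)=1$, the rule $\PP(b)=\rho^{\ell(b)}$ defines a probability measure on $\B$, and $\ell(b)$ has an exponential tail. Let $\bar\ell$ be its mean. From now on, $w$ denotes a word of $m$ independent random blocks.

A path from $o$ to $uo$ is a \emph{leg} if it meets no intermediate cut point. Every path splits into legs, and a leg of excess $0$ has only one block. Call $u$ \emph{sparse} if it has at most $\ell(u)/(4\bar\ell)$ blocks. Let $\Lambda(w)$ be the largest value of $\ell$ on a sparse factor of a cyclic permutation of $w$, or $0$ if there is none. Chernoff's inequality gives
\begin{equation}\label{Lambda}
\PP(\Lambda(w)>y)\le\kappa m\,e^{-y/\kappa}.
\end{equation}
Apply Lemma~\ref{miss} with $\eta=1/(8\bar\ell)$. If $u$ has a leg of excess $e$, then $u$ is sparse or $\ell(u)\le\kappa(e+1)$. Together with \eqref{exponent}, this shows that a leg of excess $e\ge1$ and label $i$ over a cyclic factor $u$ of $w$ satisfies
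\begin{equation}\label{leg}
\ell(u),\ |i-\tp(u)|,\ |i-\bt(u)|\ \le\ \kappa(e+\Lambda(w)).
\end{equation}
Summing over legs, we obtain
\begin{equation}\label{gain}
\bar\psi_w^\pm(j)\le k\quad\Longrightarrow\quad j\le\kappa k(1+\Lambda(w)).
\end{equation}

Write $f\approx g$ if $f-g$ has radius of convergence greater than $\rho$. By the Cauchy--Schwarz inequality, a sum of terms $z^{\ell(w)}\ell(w)^{O(1)}$ over events whose probability is exponentially small in $m$ is $\approx0$.

\begin{prop}\label{formula}
We have
\[
C(z)\approx\sum_{m\ge1}\frac1m\sum_{w\in\B^m}z^{\ell(w)}F_w(z),\qquad\text{where}\quad F_w(z)=\sum_{i\ \mathrm{even}}z^{\bar\varphi_w(i)}.
\]
\end{prop}

\begin{proof}
By exponent sums, $O(r)$ classes of length at most $r$ lie over any one class of $H$. So the classes in Theorem~\ref{structure}(ii) contribute $\approx0$. The same is true of the words $w$ that are proper powers. The other cyclic words are counted correctly by the factor $1/m$.

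Let $g=\tilde w\Delta^i$ with $i$ even, and put $e=|[g]|-\ell(w)$. Clearly $e\le\bar\varphi_w(i)$. A shortest word in $[g]$ gives a $g$-invariant path in $\Gamma$. If this path contains a cut point, then reading the word from that point shows that $e=\bar\varphi_w(i)$. If it does not, Lemma~\ref{miss} applied to many periods gives $m\le\kappa e+\ell(w)/(8\bar\ell)$. Then $\ell(w)>2\bar\ell m$ or $e\ge m/\kappa$, and such terms contribute $\approx0$ to both sides.
\end{proof}

\subsection{The dominant singularity}
Put $L(z)=-\log(1-R(z))$. This differs from $-\log(\rho-z)$ by a function analytic at $\rho$. By \eqref{Lambda} we have $\EE\Lambda(w)=O(\log(m+1))$. Since $\ell(w)\ge m$, it follows that
\begin{equation}\label{logsq}
\sum_m\frac1m\sum_{w\in\B^m}z^{\ell(w)}(1+\Lambda(w))=O(L(z)^2)\qquad\text{as }z\uparrow\rho.
\end{equation}

\begin{prop}\label{case1}
If every block has $\wdt(b)=0$, then $C(z)$ is transcendental. This is the case when $n=3$.
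\end{prop}

\begin{proof}
One of $\tp(w)$ and $\tp(w)+1$ is even. So by \eqref{gain} we have $z^{|\Delta|}\le F_w(z)\le\kappa(1+\Lambda(w))$ on $[0,\rho]$. Hence $C(z)$ is unbounded and $O(L(z)^2)$ as $z\uparrow\rho$, and it has no Puiseux expansion.

For $n=3$ we have $H=\langle\Delta\rangle*\langle\sigma_1\sigma_2\rangle\cong C_2*C_3$, and $\Gamma$ is a tree of triangles. So geodesics in $\Gamma$ are unique.
\end{proof}

For the rest of the paper we assume that some block has $\wdt(b)>0$ (compare Example~\ref{ex:tie}). In particular $n\ge4$. Put $\chi^+(u)=(-1)^{\tp(u)}$ and $\chi^-(u)=(-1)^{\bt(u)}$.

\begin{lemma}\label{parity}
Each of $\chi^+$ and $\chi^-$ takes both values on $\B$.
\end{lemma}

\begin{proof}
Since $\e_a=\e_{n-a}$, the braid $\tau=t_1\cdots t_{n-2}\Delta$ translates $A$ forward by $2n-4$. If $b$ is a block, then so is $\tau b$. Prefix any block and apply Lemma~\ref{attract}: every geodesic from $o$ to $\tau bo$ passes through $\tau o$. So these geodesics spell the elements $\tau\tilde b\Delta^{i-1}$ with $\varphi_b(i)=0$. Hence $\chi^\pm(\tau b)=-\chi^\pm(b)$.
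\end{proof}

Thus $R^\pm(z)=\sum_b\chi^\pm(b)z^{\ell(b)}$ satisfies $|R^\pm(\rho)|<1$. So $L^\pm=-\log(1-R^\pm)$ is analytic at $\rho$, and $\EE\chi^\pm(w)\to0$ as $m\to\infty$.

Let $\mu\ge1$ be the greatest common divisor of the differences between geodesic labels of a block, taken over all blocks. Let $\pi(j)$ be the least value of $\psi^+(j')$ for $j'\equiv j\pmod\mu$. The functions $\psi^\pm$ are subadditive and vanish on all sufficiently negative multiples of $\mu$. Also $\mu$ divides every $\wdt(u)$. So there is $j_0$ such that
\begin{equation}\label{periodic}
\psi^\pm(j)=\pi(\pm j)\qquad\text{for }j\le-j_0.
\end{equation}

\begin{lemma}\label{middle}
With probability $1-O(e^{-m/\kappa})$, we have $\wdt(w)\ge m/\kappa$ and $\psi_w^\pm(j)=\psi^\pm(j)$ for all $j\in[-\wdt(w)/2,0]$.
\end{lemma}

\begin{proof}
We treat $\psi^+$; the other sign is symmetric. All events below fail with exponentially small probability. Fix finitely many blocks whose differences of geodesic labels generate $\mu\Z$. In $w$, reserve a small fixed proportion of $m$ copies of each, of total width at most $\wdt(w)/3$. Using these copies, we can lower the label at no excess by any multiple of $\mu$ in $[j_1,cm]$, for some constants $j_1$ and $c>0$.

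Also reserve disjoint copies of fixed words attaining $\psi^+(j)$ for $-j_0-j_1-\mu\le j\le0$. This settles these values of $j$.

No block of $w$ has width more than $cm/2$. Lower the unreserved blocks from top to bottom one at a time, and interpolate with the reserved blocks. In this way we can lower the label at no excess by any multiple of $\mu$ in $[j_1,\wdt(w)/2]$. For the remaining $j$, combine this with the reserved word for the $j'\in(-j_0-\mu,-j_0]$ that is congruent to $j$, and use \eqref{periodic}.
\end{proof}

On the event of Lemma~\ref{middle}, we can sum the terms of $F_w$ with $\bt(w)\le i\le\tp(w)$. Write the condition that $i$ is even as $\frac12(1+(-1)^i)$, and use \eqref{periodic}. The sum has the form
\[
\wdt(w)\big(p_1(z)+\chi^+(w)p_2(z)\big)+p(z)+\chi^+(w)p_3(z)+\chi^-(w)p_4(z),
\]
where the five polynomials do not depend on $w$. Since $\wdt$ is additive,
\[
\sum_m\frac1m\sum_{w\in\B^m}\wdt(w)z^{\ell(w)}=\frac{\sum_b\wdt(b)z^{\ell(b)}}{1-R(z)}.
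\]
The same identity holds after twisting by $\chi^+$.

The remaining labels are indexed by \emph{targets} $a=(\pm,j)$ with $j\ge1$. We write $\psi_w(a)$, $\bar\psi_w(a)$ and $\psi(a)$ for $\psi^\pm_w(j)$, $\bar\psi^\pm_w(j)$ and $\psi^\pm(j)$. Note that $1\le\psi(a)<\infty$. We call $a$ \emph{even} for $w$ if the corresponding label, $\tp(w)+j$ or $\bt(w)-j$, is even. For $0<z<\rho$, Proposition~\ref{formula} now becomes
\begin{equation}\label{expansion}
C(z)=Q(z)+p(z)L(z)+U(z),\qquad U(z)=\sum_m\frac1m\sum_{w\in\B^m}\ \sum_{a\ \mathrm{even}}z^{\ell(w)+\bar\psi_w(a)}.
\end{equation}
Here $Q$ is meromorphic at $\rho$, with a simple pole. By \eqref{gain} and \eqref{logsq}, $U=O(L^2)$.

A \emph{pair} $(a,k)$ consists of a target $a$ and an integer $k\ge\psi(a)$. Some word reaches $a$ with excess at most $k$, but a given word may fail to do so. We measure these failures by
\[
\delta_m=\sum_{(a,k)}\rho^k\,\PP\big(a\text{ is even and }\bar\psi_w(a)>k\big).
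\]

\begin{prop}\label{powerlaw}
If $C(z)$ is algebraic, then there are $\beta,c>0$ and an integer $\nu>\beta$ such that
\begin{equation}\label{law}
\sum_{m\le x}m^{\nu-1}\delta_m=(c+o(1))\,x^{\nu-\beta}\qquad\text{as }x\to\infty.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{expansion}, the function $pL+U$ has a Puiseux expansion at $\rho$. It is $O(L^2)$, so it is bounded as $z\uparrow\rho$. Put
\[
B(z)=p(z)+\tfrac12\sum_az^{\psi(a)}.
\]
For a fixed target, $\bar\psi_w(a)=\psi(a)$ except with exponentially small probability. So by Lemma~\ref{parity}, this target contributes $\frac12z^{\psi(a)}L(z)+O(1)$ to $U$. Considering finitely many targets at a time, we see that $\sum_a\rho^{\psi(a)}<\infty$ and $B(\rho)\le0$. Moreover,
\begin{equation}\label{deficit}
pL+U=BL-(1-z)E(z)+\tfrac12\sum_{a=(\pm,j)}(-1)^jz^{\psi(a)}L^\pm(z),
\end{equation}
where
\[
E(z)=\sum_m\frac1m\sum_{w\in\B^m}\sum_{(a,k)}z^{\ell(w)+k}\,\mathbf 1\big[a\text{ is even and }\bar\psi_w(a)>k\big].
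\]
Since $B-p$ is increasing, $B(z)\le\kappa(\rho-z)$. So \eqref{deficit} shows that $E$ is bounded, which means that $\sum_m\delta_m/m<\infty$.

We claim that $B$ is analytic at $\rho$. Let $a=(\pm,j)$ and $k=\psi(a)$. By \eqref{Lambda}, \eqref{gain} and Lemma~\ref{parity}, the probability attached to $(a,k)$ in $\delta_m$ is at least $1/3$ whenever $\kappa\le m\le e^{j/(\kappa k)}$. Therefore $\sum_a\rho^{\psi(a)}j/\psi(a)<\infty$. If there are $n_k$ targets with $\psi(a)=k$, then their values of $j$ have sum at least $n_k^2/4$. So $n_k^2\le\kappa k\lambda^k$, and the sums over $a$ converge for $|z|<\sqrt\rho$. This proves the claim.

The series $B$ is not zero, since $p$ is a polynomial and $B-p$ has infinitely many positive coefficients. By \eqref{deficit}, $E(z)$ is therefore a Puiseux series plus a non-zero analytic multiple of $\log(\rho-z)$. As $E$ is bounded, its first non-analytic term is a multiple of $(\rho-z)^\beta$ or of $(\rho-z)^\beta\log(\rho-z)$, with $\beta>0$. For an integer $\nu>\beta$, the function $(z\frac d{dz})^\nu E$ is then asymptotic to a positive multiple of $(\rho-z)^{\beta-\nu}$.

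Put $z=\rho e^{-s}$ and let $s\downarrow0$. The terms with $k>m^{2/3}$, with $|\ell(w)-\bar\ell m|>m^{2/3}$, or with $m>s^{-6/5}$ contribute $O(1)$. In the other terms we may replace $\ell(w)+k$ by $\bar\ell m$ without changing the asymptotics. So $\sum_mm^{\nu-1}\delta_me^{-s\bar\ell m}$ is asymptotic to a positive multiple of $s^{\beta-\nu}$. Karamata's theorem \cite[Section XIII.5]{Fe} gives \eqref{law}.
\end{proof}

\subsection{Rare patterns do not give a power law}
Theorem~\ref{main} follows from Propositions~\ref{case1} and~\ref{powerlaw} together with the next result.

\begin{prop}
The relation \eqref{law} cannot hold.
\end{prop}

\begin{proof}
Suppose that it does. For a pair $(a,k)$, put $q_{a,k}(m)=\PP(\psi_w(a)>k)$. This is non-increasing and submultiplicative in $m$.

\medskip\noindent
\emph{Step 1. For every pair $(a,k)$, with $a=(\pm,j)$,}
\begin{equation}\label{apriori}
q_{a,k}(m)\le\kappa\exp\big(-m\lambda^{-k/\beta}/\kappa\big)\qquad\text{\emph{and}}\qquad j\le\kappa k.
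\end{equation}
By \eqref{law}, every interval $[y,2y]$ with $y\ge1$ contains an $m$ with $\delta_m\le\kappa y^{-\beta}$. Take $y$ to be a large constant times $\lambda^{k/\beta}$, so that $\delta_m\le\rho^k/10$. Since $a$ is even with probability close to $1/2$, we get $\PP(\bar\psi_w(a)\le k)\ge1/3$. As $\log m\le\kappa k$, the bound \eqref{Lambda} shows that
\begin{equation}\label{event}
\bar\psi_w(a)\le k\quad\text{and}\quad\Lambda(w)\le\kappa k
\end{equation}
hold together with probability at least $1/4$.

On this event, split a path attaining $\bar\psi_w(a)$ into legs. By \eqref{leg}, the legs of positive excess cover $O(k^2)\le m/2$ blocks. So at least half of the cyclic permutations $w'$ of $w$ begin between two legs, and these have $\psi_{w'}(a)\le k$. Hence $q_{a,k}(m)\le7/8$. The first inequality follows by submultiplicativity.

We prove the second inequality by induction on $k$, using a word that satisfies \eqref{event}. Say that $a=(+,j)$. Let the legs have excesses $e_i$, and let their labels exceed their tops by $j_i$. Then $\sum e_i\le k$ and $\sum j_i=j$, and $j_i\le0$ when $e_i=0$. If some $e_i$ equals $k$, then $j\le j_i\le\kappa_1k$ by \eqref{leg} and \eqref{event}, with $\kappa_1$ independent of $k$. Otherwise every $j_i$ is at most $\kappa_1e_i$ by induction, and again $j\le\kappa_1k$.

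\medskip\noindent
\emph{Step 2. The failure probabilities are nearly exponential.}
Let $x$ be large. Put $s=\lfloor x^{0.85}\rfloor$ and $k_x=\frac32\beta\log_\lambda x$. For a pair with $k\le k_x$, define $\xi_{a,k}\in[0,\infty]$ by $q_{a,k}(s)=e^{-\xi_{a,k}s}$. We claim that, uniformly for these pairs and for $x^{0.88}\le m\le x^{1.1}$,
\begin{align}
\PP(\bar\psi_w(a)>k)&=e^{-\xi_{a,k}m}+O(x^{-0.02}),\label{exp1}\\
\PP(a\text{ is even and }\bar\psi_w(a)>k)&=\tfrac12e^{-\xi_{a,k}m}+O(x^{-0.02}).\label{exp2}
\end{align}
Divide $w$ into $\lfloor m/s\rfloor$ \emph{segments} of $s$ blocks and a remainder. A segment $u$ \emph{succeeds} if $\psi_u(a)\le k$. If some segment succeeds, then $\bar\psi_w(a)\le k$.

For the converse we use \eqref{Lambda}, Lemma~\ref{middle} and Step 1. Outside an event whose probability is smaller than any power of $1/x$, we have $\Lambda(w)\le\log^2x$, and every cyclic factor $u$ of $w$ with $\lfloor x^{0.8}\rfloor$ blocks satisfies
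\begin{itemize}
\item $\psi_u^\pm(j')=\psi^\pm(j')$ for $-\log^4x\le j'\le0$;
\item $\psi_u(a')\le k'$ for all pairs $(a',k')$ with $k'\le k_x/2$.
\end{itemize}
The second property holds because such pairs have $\lambda^{k'/\beta}\le x^{3/4}$.

Suppose in addition that $\bar\psi_w(a)\le k$, and split a corresponding path into legs. At most $k$ legs have positive excess. By \eqref{leg}, each of them has $O(\log^2x)$ blocks and shifts the label by $O(\log^2x)$. Together, the legs of excess $0$ therefore shift it inwards by $O(\log^3x)$. Call a leg of largest excess the \emph{main leg}. Every other leg has excess at most $k_x/2$, so its shift can be reproduced, with no greater excess, in any factor of $\lfloor x^{0.8}\rfloor$ blocks. The same is true of the total shift of the legs of excess $0$. A segment has room for $k+1$ such factors besides the main leg. So any segment that contains the main leg succeeds.

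Given its cyclic word, $w$ is a uniformly random cyclic permutation. So the main leg lies in a segment except with probability $O(\log^2x/s+s/m)$. The probability that no segment succeeds is
\[
q_{a,k}(s)^{\lfloor m/s\rfloor}=e^{-\xi_{a,k}m}+O(s/m).
\]
This proves \eqref{exp1}. For a single segment $u$,
\[
\big|\EE\big(\chi^\pm(u)\mathbf 1[u\text{ fails}]\big)\big|\le\min\big(q_{a,k}(s),\,1-q_{a,k}(s)+o(1)\big)\le2/3.
\]
The segments are independent, so \eqref{exp2} follows.

\medskip\noindent
\emph{Step 3. A Laplace transform.}
Let $\Xi$ be the measure on $[0,\infty)$ obtained by placing a mass $\frac12\rho^k$ at $\xi_{a,k}$, for each pair with $k\le k_x$ and $\xi_{a,k}<\infty$. Let $\mathcal L(y)=\int e^{-\xi y}\,d\Xi(\xi)$. We claim that
\begin{equation}\label{laplace}
\delta_m=\mathcal L(m)+o(m^{-\beta})\qquad\text{uniformly for }x^{0.9}\le m\le x^{1.1}.
\end{equation}
By Step 1, there are $O(k)$ pairs with a given $k$. We consider three ranges.
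\begin{itemize}
\item The pairs with $k>k_x$ contribute $O(x^{-3\beta/2}\log x)$ to $\delta_m$.
\item For the pairs with $k\le k_x$ and $\lambda^k\ge m^\beta x^{-0.01}$, the errors in \eqref{exp2} add up to $O(m^{-\beta}x^{-0.01}\log x)$.
\item For the other pairs, Step 1 shows that $q_{a,k}(m)$ is smaller than any power of $1/x$. So is $e^{-\xi_{a,k}m}$. To see this, put $m'=\lceil mx^{-\zeta}\rceil$ with $\zeta=\min(0.02,0.005/\beta)$. Then Step 1 and \eqref{exp1} give $e^{-\xi_{a,k}m'}\le1/2$.
\end{itemize}
This proves \eqref{laplace}. Since $\mathcal L$ is monotone, \eqref{law} and \eqref{laplace} give $\mathcal L(y)=(c'+o(1))y^{-\beta}$, uniformly for $x^{0.95}\le y\le x^{1.05}$, where $c'>0$.

\medskip\noindent
\emph{Step 4. There are too few targets.}
Let $x\to\infty$ with $x^{0.97}\le y\le x^{1.03}$. The measure $J\mapsto y^\beta\,\Xi(J/y)$ has a Laplace transform that tends to $c't^{-\beta}$ at each $t>0$. By the continuity theorem \cite[Section XIII.1]{Fe}, this measure converges vaguely to a positive multiple of $\xi^{\beta-1}d\xi$. Put $J_y=[1/y,2/y)$. Then, uniformly in $y$:
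\begin{enumerate}
\item[(a)] $y^\beta\,\Xi(J_y)$ is bounded away from $0$;
\item[(b)] every atom of $\Xi$ in $J_y$ has mass $o(y^{-\beta})$.
\end{enumerate}
Let $y$ run over the powers of $2$ in $[x^{0.97},x^{1.03}]$. By (a), the sum $\sum_yy^\beta\,\Xi(J_y)$ is at least a positive multiple of $\log x$.

Now fix a target $a$ that contributes to this sum. Let $k_0$ be least such that $\xi_{a,k_0}$ lies in one of the intervals, say in $J_{y_0}$. Since $\xi_{a,k}$ is non-decreasing in $k$, the target contributes only for $y\le y_0$. Its total contribution is therefore at most $y_0^\beta\sum_{k\ge k_0}\rho^k$, which is $o(1)$ by (b). By Step 1, only $O(\log x)$ targets have $\psi(a)\le k_x$. So the sum is $o(\log x)$, a contradiction.
\end{proof}

\end{document}
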